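\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}_\theta}
\newcommand{\cB}{\mathscr{B}_\theta}
\newcommand{\cH}{\mathscr{H}_\theta}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\bint}{{-}\hspace{-0.95em}\int}

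\begin{document}

\title{Poisson Statistics for Curved Noncommutative Tori. Application to Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irrational noncommutative 2-torus carries smooth conformally flat metrics whose Laplace--Beltrami eigenvalues, viewed at the scale of their mean spacing, converge to a Poisson process. In particular, the gaps between consecutive eigenvalues are exponentially distributed. These metrics exist arbitrarily $C^\infty$-close to the flat metric, and they are uniformly dense in its conformal class. The intensity of the process is Connes' noncommutative integral of $\Delta_g^{-1}$. The Poisson law is the one that Berry and Tabor predicted for generic integrable systems; we know of no published proof of it for the Laplacian of any closed Riemannian manifold. The main tool is a Rokhlin lemma that splits a projection into small projections with prescribed curvature. As an application, we show that almost all eigenfunctions of these metrics localize in the spectrum of the conformal factor, at points distributed according to the noncommutative integral.
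\end{abstract}

\maketitle

\section{Introduction}
In noncommutative geometry a metric is encoded by an operator, and geometric quantities are read off from its eigenvalues. The noncommutative integral $\bint$ extracts the volume and the total scalar curvature in this way. These quantities only involve averages over very many eigenvalues. It is much harder to describe how the individual eigenvalues are arranged at the scale of their mean spacing.

Let $\lambda_0\leq\lambda_1\leq\cdots$ be the Laplace eigenvalues of a closed surface. By Weyl's law they have density $m=\Vol/4\pi$. Berry and Tabor~\cite{BT} conjectured that, for a generic integrable geodesic flow and after removal of symmetries, they behave locally like the points of a Poisson process. In particular, one should have
\begin{equation}\label{eq:gaps}
 \lim_{N\to\infty}\frac1N\#\big\{j<N;\ m(\lambda_{j+1}-\lambda_j)>x\big\}=e^{-x},\qquad x>0.
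\end{equation}
We refer to~\cite{Ma} for a survey. The Poisson prediction for the \emph{pair correlation} was proved for large classes of flat 2-tori by Sarnak~\cite{Sa} and Eskin--Margulis--Mozes~\cite{EMM}, and recently for rectangular 3-tori by Kim--Marklof--Welsh~\cite{KMW}. Sinai~\cite{Si} and Major~\cite{Mj} obtained Poisson laws for lattice points near random curves of low regularity. We are not aware of a published proof of~\eqref{eq:gaps} for any closed Riemannian manifold.

Here we address this problem on the noncommutative 2-torus $\T^2_\theta$, with $\theta$ irrational. We work with the conformally flat metrics $g_{ij}=k^2\delta_{ij}$ of Connes--Tretkoff~\cite{CT} and Connes--Moscovici~\cite{CM}, where $k$ is a smooth positive invertible element of the algebra. Weyl's law for their Laplace--Beltrami operators $\Delta_g$ is due to Fathizadeh--Khalkhali~\cite{FK}. By the curved integration formula of Ponge~\cite{Po}, the density of eigenvalues is
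\begin{equation}\label{eq:m}
 m=\bint\Delta_g^{-1}=\pi\tau(k^2)=\frac{1}{4\pi}\Vol_g(\T^2_\theta).
\end{equation}
Lee--Ponge~\cite{LP} have extended Weyl's law to all metrics and given local and microlocal versions of it. None of these results sees the scale of the mean spacing.

Our main result (Theorem~\ref{thm:main}) provides smooth metrics for which the spectrum at this scale is completely described. For these metrics, if $s$ is uniformly distributed in $[0,X]$, then
\begin{equation}\label{eq:main}
 \sum_{j\geq0}\delta_{\lambda_j(\Delta_g)-s}\ \longrightarrow\ \text{the Poisson process of intensity }\bint\Delta_g^{-1}
\end{equation}
in distribution as $X\to\infty$. The metric is fixed, the limit is not restricted to a subsequence, and the whole spectrum is used. In particular, \eqref{eq:gaps} holds (Corollary~\ref{cor:gaps}). Such metrics exist for every irrational $\theta$. They accumulate at the flat metric in the $C^\infty$ topology, and they are uniformly dense among conformally flat metrics.

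We also describe the eigenfunctions (Theorem~\ref{thm:eigenfunctions}). Apart from a set of density zero, they are approximate eigenvectors of $k$. The distribution of the corresponding approximate eigenvalues is the normalization of the measure $\varphi\mapsto\bint\varphi(k)\Delta_g^{-1}$. Thus the integration formula of~\cite{Po} gives the law of the localization centres. Lee and Ponge ask which metrics are quantum ergodic~\cite[Question~4.24]{LP}; for our metrics no eigenbasis is.

The mechanism relies on the existence of smooth projections with arbitrarily small trace. If $k$ has finite spectrum, then at high energy $\Delta_g$ decouples along the spectral projections of $k$. On the range of a projection $e$ it becomes a magnetic Laplacian. When $e$ defines a Heisenberg module with constant curvature, the spectrum is an arithmetic progression of Landau levels~\cite{Co,CR,LM}, and a superposition of many sparse independent progressions is close to Poisson~\cite{Gr,BR}. Three difficulties have to be overcome.
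\begin{enumerate}
\item When $\tau(e)$ is small the Landau levels have high multiplicity. We split them by giving $e$ a specific non-constant curvature. This requires a Rokhlin lemma with prescribed curvature (Proposition~\ref{prop:Rokhlin}).
\item The decoupling produces terms of order zero that are much larger than the spacing. We show that they shift almost all eigenvalues by the same constant (Proposition~\ref{prop:zero}).
\item A finite spectrum only gives approximate Poisson statistics. We therefore split projections indefinitely, in the spirit of Anosov--Katok~\cite{AK}. Each splitting creates a long range of energies in which we have no information on the part being split. We keep control of all energies by splitting only a small part at a time (Proposition~\ref{prop:key}).
\end{enumerate}

The metrics are constructed, and we do not claim that they are generic. The convergence in~\eqref{eq:main} is in distribution; we do not prove convergence of the correlation functions. The method does not apply to $\theta=0$, so the Berry--Tabor conjecture for ordinary surfaces is not affected.

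Sections~\ref{sec:stat} and~\ref{sec:tori} contain the background on eigenvalue statistics and on noncommutative tori. Section~\ref{sec:Landau} introduces Landau projections and proves the Rokhlin lemma. Section~\ref{sec:levels} computes the eigenvalues carried by one such projection, and Section~\ref{sec:decoupling} treats finitely many of them. The main theorem is proved in Section~\ref{sec:main} and applied to eigenfunctions in Section~\ref{sec:eigenfunctions}. Two auxiliary results are proved in the appendices.

\section{Local Statistics of Eigenvalues}\label{sec:stat}
This section defines Poisson statistics and records how they behave under perturbations.

Let $H$ be a selfadjoint operator that is bounded below and has compact resolvent. We list its eigenvalues with multiplicity as $\lambda_0(H)\leq\lambda_1(H)\leq\cdots$. Let $\Pi_E$ be its spectral projection for $(-\infty,E]$, and let $N(H;E)$ be the rank of $\Pi_E$. A \emph{test function} is a non-negative $\chi\in C^1_c(\R)$; we always denote by $[-\kappa,\kappa]$ an interval containing its support. Set
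\[
 \Phi_X(H;\chi)=\frac1X\int_0^X\exp\big(-\Tr\chi(H-s)\big)\,ds,\qquad I(\chi)=\int_\R\big(1-e^{-\chi(x)}\big)dx.
\]

\begin{definition}
$H$ has \emph{Poisson statistics of intensity $m$} if $\Phi_X(H;\chi)\to e^{-mI(\chi)}$ as $X\to\infty$, for every test function $\chi$.
\end{definition}

By the Laplace functional criterion~\cite[Chapter~4]{Ka}, this is equivalent to convergence in distribution of $\sum_j\delta_{\lambda_j(H)-s}$, with $s$ uniform in $[0,X]$, to the Poisson process of intensity $m$.

To compare two operators we use
\[
 \dd_X(H,H')=\frac1X\int_0^X\big|\Tr\chi(H-s)-\Tr\chi(H'-s)\big|\,ds.
\]
This quantity dominates $|\Phi_X(H;\chi)-\Phi_X(H';\chi)|$ and is subadditive under direct sums. Integrating term by term gives
\begin{gather}
 \dd_X(H,H')\leq\frac{\|\chi'\|_1}{X}\sum_j{}'\ \big|\lambda_j(H)-\lambda_j(H')\big|,\label{eq:move}\\
 \dd_X(H\oplus H',H)\leq\frac{\|\chi\|_1}{X}N(H';X+\kappa),\label{eq:add}
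\end{gather}
where the primed sum is over the $j$ such that $\min(\lambda_j(H),\lambda_j(H'))\leq X+\kappa$.

\begin{lemma}\label{lem:HW}
If $R$ is bounded and selfadjoint, then
\[
 \sum_{\lambda_j(H)<E-\|R\|}\big|\lambda_j(H+R)-\lambda_j(H)\big|^2\leq2\|R\Pi_E\|_{\HS}^2.
\]
\end{lemma}
\begin{proof}
Put $R_2=(1-\Pi_E)R(1-\Pi_E)$ and $R_1=R-R_2$. The operators $H$ and $H+R_2$ have the same eigenvalues below $E-\|R\|$, and $\|R_1\|^2_\HS\leq2\|R\Pi_E\|_\HS^2$. It remains to apply the Hoffman--Wielandt inequality to $H+R_2$ and $H+R_2+R_1$. That inequality passes from matrices to our setting by compressing to $\Pi_{E'}$, letting $E'\to\infty$ and using the min-max principle.
\end{proof}

Suppose that $N(H;E)\leq C_0E$ for $E\geq1$. Then Lemma~\ref{lem:HW}, \eqref{eq:move} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:HS}
 \dd_X(H+R,H)\leq2\|\chi'\|_1(C_0/X)^{1/2}\|R\Pi_{2X}\|_\HS\qquad\text{for }X>1+\kappa+2\|R\|.
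\end{equation}
For every finite rank operator $K'$ we also have
\begin{equation}\label{eq:compact}
 \|R\Pi_E\|_\HS\leq\|K'\|_\HS+\|R-K'\|\,N(H;E)^{1/2}.
\end{equation}
In particular, $\|R\Pi_E\|^2_\HS=o(E)$ when $R$ is compact.

\section{Curved Noncommutative 2-Tori}\label{sec:tori}
We now fix our notation for noncommutative tori and describe their elements as matrix-valued functions. Throughout the paper $\theta$ is irrational.

\subsection{Laplace--Beltrami operators}
Let $A_\theta$ be the $C^*$-algebra generated by unitaries $U,V$ with $VU=e^{2i\pi\theta}UV$. We denote by $\tau$ its tracial state, by $\cH$ the GNS space, by $\cA$ the smooth subalgebra, and by $\cA^{++}$ the set of positive invertible elements of $\cA$. The derivations $\delta_1,\delta_2$ multiply $U^{k_1}V^{k_2}$ by $k_1$ and $k_2$, respectively. Set $\Delta=\delta_1^2+\delta_2^2$. The Fr\'echet algebra $\cA$ is stable under holomorphic functional calculus, and it acts on $\cH$ by left multiplication.

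The Laplace--Beltrami operator of the metric $g_{ij}=k^2\delta_{ij}$, $k\in\cA^{++}$, is $\Delta_g=k^{-2}\Delta$ (see~\cite{HP,Po}). Multiplication by $k$ makes it unitarily equivalent to the operator on $\cH$,
\[
 L_h=h\Delta h,\qquad h=k^{-1}.
\]
We will use Weyl's law~\cite{FK}:
\begin{equation}\label{eq:Weyl}
 N(L_h;E)\sim m(h)E,\qquad m(h):=\pi\tau(h^{-2}).
\end{equation}
The eigenvalues of $L_h$ are the min-max values of $\scal{\Delta u}{u}/\scal{h^{-2}u}{u}$. Hence, as long as $h$ and $h'$ stay between two fixed positive constants,
\begin{equation}\label{eq:minmax}
 |\lambda_j(L_{h'})-\lambda_j(L_h)|\leq C\|h-h'\|\lambda_j(L_h),\qquad N(L_h;E)\leq CE\quad(E\geq1).
\end{equation}

\subsection{Pseudodifferential operators}
Let $\Psi^m$ be the space of classical pseudodifferential operators of order $m$ (see~\cite{Co,HLP}). The operator with symbol $\rho(\xi)$ maps $U^{k_1}V^{k_2}$ to $\rho(k_1,k_2)U^{k_1}V^{k_2}$, and its commutator with $\delta_j$ has symbol $\delta_j\rho$. We need the following facts from~\cite{HLP}. The principal symbol is compatible with products and adjoints. Operators in $\Psi^m$ have the usual mapping properties on Sobolev spaces; they are bounded on $\cH$ if $m\leq0$ and compact if $m<0$. An elliptic operator in $\Psi^2$ is closed on the domain of $\Delta$, and if it is invertible, its inverse is in $\Psi^{-2}$.

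\subsection{Banded elements}
Let $\T=\R/\Z$. For $\varphi\in C^\infty(\T)$ we write $\varphi(U)$ for the element obtained by substituting $U$ for $e^{2i\pi x}$. Writing $u=\sum_nV^nu_n(U)$ identifies $\cH$ with $L^2(\T;\ell^2(\Z))$. We call the indices $n$ \emph{sites}. Under this identification,
\[
 \delta_1=D:=\frac1{2i\pi}\frac{d}{dx},\qquad\delta_2=M:=\text{multiplication by }n.
\]
An element $a=\sum_lV^la_l(U)$ acts as the matrix function $a(x)_{n'n}=a_{n'-n}(x-n\theta)$. If $S$ denotes the shift that sends site $n$ to site $n+1$, then
\begin{equation}\label{eq:cov}
 a(x+1)=a(x),\qquad a(x+\theta)=Sa(x)S^{-1},\qquad\tau(a)=\int_0^1a(x)_{00}\,dx.
\end{equation}
We call $a\in\cA$ \emph{banded} if only finitely many $a_l$ are non-zero. The banded elements form a dense $*$-subalgebra $\cB$. They are exactly the smooth matrix functions of finite bandwidth that satisfy the first two relations in~\eqref{eq:cov}.

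\begin{definition}
A \emph{step element} is a finite sum $h=\sum h_ae_a$, where the $h_a$ are distinct positive numbers and the $e_a$ are non-zero banded projections with sum $1$.
\end{definition}

\begin{proposition}\label{prop:dense}
The step elements are dense in $\cA^{++}$ for the $C^*$-norm.
\end{proposition}

This is proved in Appendix~\ref{app:dense}. It is needed only for the density statement in Theorem~\ref{thm:main}.

\section{Landau Projections}\label{sec:Landau}
This section introduces a class of projections with explicit curvature, and shows that they almost fill any banded projection.

\subsection{Definition and model}
Let $p,q$ be coprime integers with $q\geq1$ and $t:=q\theta-p>0$. Put $\sigma=2\pi/q$, and let $W:\R\to\R$ be the inverse of the increasing function
\[
 Y(z)=\frac tq\Big(z+\frac1{2\sigma}\sin(\sigma z+1)\Big).
\]
Then $W$ is smooth, and
\begin{equation}\label{eq:W}
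 W'>0,\qquad W(y+t)=W(y)+q,\qquad|W(y)-qy/t|\leq q/4.
\end{equation}
Set $\Gamma=\Z^2/\Z(q,p)$. Given a map $w:\R\to\ell^2(\Z)$ and $\gamma=(n,m)\in\Z^2$, we write
\[
 y_\gamma=x+m-n\theta,\qquad w_\gamma(x)=S^nw(y_\gamma).
\]

\begin{definition}\label{def:Landau}
A \emph{Wannier function} of type $(p,q)$ is a smooth map $w$, such that the vectors $w(y)$, $0\leq y\leq t$, are supported in a common finite set, and
\begin{enumerate}
\item[(i)] $w(y+t)=cS^qw(y)$ for a constant $c$ of modulus one;
\item[(ii)] $w_\beta(x)$ and $w_\gamma(x)$ have disjoint supports whenever $\beta\neq\gamma$ in $\Gamma$;
\item[(iii)] $\|w\|=1$, $\scal{w'}{w}=0$ and $\scal{Mw}{w}=W$.
\end{enumerate}
The associated \emph{Landau projection} is $e(x)=\sum_{\gamma\in\Gamma}|w_\gamma(x)\rangle\langle w_\gamma(x)|$.
\end{definition}

By~(i), up to a constant phase $w_\gamma$ depends only on the class of $\gamma$ in $\Gamma$. Thus $e$ is well defined. It is smooth, has finite bandwidth and satisfies~\eqref{eq:cov}, so it is a banded projection. Using (i) once more, we get
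\[
 \tau(e)=\sum_{0\leq n<q}\int_\R|w(y)_{-n}|^2dy=\int_0^t\|w(y)\|^2dy=t.
\]
If $w_\gamma(x)$ is non-zero at some site, then by~(ii) every other $w_\beta$ vanishes at this site near $x$. Together with~(iii) this gives
\begin{equation}\label{eq:parallel}
 e(x)w_\gamma'(x)=0,\qquad e(x)Mw_\gamma(x)=\big(n+W(y_\gamma)\big)w_\gamma(x).
\end{equation}

On $e\cH$ set $\nabla_j=e\delta_je$ and $\Delta_e=\nabla_1^2+\nabla_2^2$. Note that $e\Delta e-\Delta_e\in e\cA e$. The formula
\[
 (J\psi)(x)=\sum_{0\leq n<q}\ \sum_{m\in\Z}\psi_n(x+m-n\theta)\,w_{(n,m)}(x)
\]
defines a unitary $J:L^2(\R)^q\to e\cH$ that maps Schwartz functions onto $e\cA$. By~\eqref{eq:parallel}, on the $n$-th component $\nabla_1$ becomes $D$ and $\nabla_2$ becomes multiplication by $W+n$. Therefore,
\begin{equation}\label{eq:model}
 \Delta_e\simeq\bigoplus_{0\leq n<q}\big(D^2+(W+n)^2\big).
\end{equation}
The curvature $\Omega:=i[\nabla_1,\nabla_2]$ is multiplication by $W'/2\pi$. It lies in $e\cB e$, and $\tau(\Omega)=q/2\pi$.

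\subsection{A Rokhlin lemma with prescribed curvature}

\begin{proposition}\label{prop:Rokhlin}
Let $f$ be a non-zero banded projection and let $\varepsilon>0$. There are finitely many mutually orthogonal Landau projections $e_l\leq f$ such that $\tau(e_l)\leq\varepsilon$ for all $l$ and $\tau(f-\sum e_l)\leq\varepsilon$.
\end{proposition}
\begin{proof}
It is enough to achieve $\tau(e_l)\leq\varepsilon$ and $\sum\tau(e_l)\geq\tau(f)/32$. Indeed, $f-\sum e_l$ is again a banded projection, and we can iterate.

\emph{Step 1: a tower.} Let $N'<N$ be consecutive continued fraction denominators of $\theta$, with $N$ large, and set $\ell=\operatorname{dist}(N'\theta,\Z)$. Then $1/2<N\ell<1$, and $\operatorname{dist}(j\theta,\Z)\geq\ell$ for $0<|j|<N$. Let $\mathcal I=(-\ell/2,\ell/2)$. For fixed $x$, the blocks $[n,n+N)$ indexed by the pairs $(n,m)$ with $x+m-n\theta\in\mathcal I$ are pairwise disjoint.

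Choose coprime $p,q$ with $q\geq1$ and $t=q\theta-p\in(\ell/8,\ell/7)$. To do this, take consecutive convergents with $q''\theta-p''<0<q'\theta-p'<\ell/56$, and let $(q,p)=(q'',p'')+j(q',p')$ for a suitable $j\geq0$. Since $t<\ell$, we have $q\geq N$ and $t<1/N\leq\varepsilon$.

\emph{Step 2: frames.} Let $r$ be the bandwidth of $f$, let $Q$ be the projection onto the sites in $[r,N-r)$, and put $G=Qf(0)Q$. By equidistribution of $n\theta$ we have $\Tr G=\tau(f)N+o(N)$. Moreover,
\[
 \Tr(G-G^2)=\|(1-Q)f(0)Q\|^2_\HS\leq2r.
\]
So the eigenvalues of $G$ below $1/2$ have sum at most $4r$. For large $N$, the spectral subspace of $G$ for $[1/2,1]$ therefore has dimension $d\geq\tau(f)N/2$. For large $N$ we also have $\|f(z)-f(0)\|\leq1/4$ for $z\in\mathcal I$, so $f(z)$ is injective on this subspace. The Gram--Schmidt process yields smooth orthonormal vectors $v_1(z),\ldots,v_d(z)$ in the range of $f(z)$, $z\in\mathcal I$, all supported in $[0,N)$. By~\eqref{eq:cov} and Step~1, for each $x$ the vectors
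\begin{equation}\label{eq:frame}
 S^nv_l(x+m-n\theta),\qquad1\leq l\leq d,\quad x+m-n\theta\in\mathcal I,
\end{equation}
are orthonormal and lie in the range of $f(x)$. Vectors with different $(n,m)$ have disjoint supports.

\emph{Step 3: prescribing the centre.} Fix $l$, and set $c(z)=\scal{Mv_l(z)}{v_l(z)}-W(z)$. The first term lies in $[0,q)$. Hence by~\eqref{eq:W} we have $c<0$ on $[2t,3t]$ and $c>0$ on $[-2t,-t]$. Pick $\zeta_0\in C_c^\infty(\mathcal I)$, non-negative and positive on $[-3t,3t]$, and define
\[
 Z(y,s)=\sum_{j\in\Z}\zeta_0(y-jt)^2e^{s\,c(y-jt)}.
\]
This function is smooth and $t$-periodic in $y$. It satisfies $\partial_s^2Z>0$ and tends to $+\infty$ as $s\to\pm\infty$. It thus has a unique minimizer $s(y)$, which is smooth and $t$-periodic. The function
\[
 \zeta(z)=\zeta_0(z)\,e^{s(z)c(z)/2}\,Z(z,s(z))^{-1/2}
\]
belongs to $C_c^\infty(\mathcal I)$ and satisfies
\begin{equation}\label{eq:moments}
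 \sum_j\zeta(y-jt)^2=1,\qquad\sum_j\zeta(y-jt)^2c(y-jt)=0.
\end{equation}

\emph{Step 4: the Wannier function.} Define
\[
 w(y)=\sum_j\zeta(y-jt)\,S^{jq}v_l(y-jt).
\]
Then $w(y+t)=S^qw(y)$. The vector $w_\gamma(x)$ is a combination of those vectors~\eqref{eq:frame} whose index $(n,m)$ lies in the class of $\gamma$. This gives~(ii). Since $W(y)=W(y-jt)+jq$, the identities~\eqref{eq:moments} say that $\|w\|=1$ and $\scal{Mw}{w}=W$. Finally, $\scal{w'}{w}$ is imaginary and $t$-periodic. After multiplication by $\exp(-\int_0^y\scal{w'}{w})$, the map $w$ is a Wannier function.

Let $e_l$ be its Landau projection. By the properties of~\eqref{eq:frame}, the projections $e_1,\ldots,e_d$ are mutually orthogonal and lie below $f$. Their total trace is $dt\geq\tau(f)N\ell/16\geq\tau(f)/32$.
\end{proof}

\begin{remark}
Landau projections are relatives of the Powers--Rieffel projections~\cite{Ri81}, and the towers in Step~1 are those of Elliott--Evans~\cite{EE}. The additional feature here is that the Grassmann connection is prescribed exactly, as in the theorem of Narasimhan--Ramanan~\cite{NR} for ordinary vector bundles.
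\end{remark}

\section{Eigenvalues Carried by a Landau Projection}\label{sec:levels}
Let $e$ be a Landau projection of type $(p,q)$. We first compute the eigenvalues of $\Delta_e$, and then add a perturbation of order zero.

\subsection{Split Landau levels}
For $0\leq n<q$ and $E>0$, set $F_n(E)=2\int_\R(E-(W+n)^2)_+^{1/2}dy$. This is an increasing function of $E$. Substitute $z=W(y)+n$ and use $\int_{-\lambda}^\lambda(\lambda^2-z^2)^{1/2}\cos(\sigma z)dz=\pi\lambda J_1(\sigma\lambda)/\sigma$, where $J_1$ is the Bessel function. We get
\begin{equation}\label{eq:F}
 F_n(E)=\frac{\pi t}{q}E+\frac t2\cos(1-\sigma n)\sqrt E\,J_1(\sigma\sqrt E).
\end{equation}
Since $\pi$ is irrational, the $q$ numbers $\cos(1-\sigma n)$ are distinct. This is the reason for our choice of $W$.

\begin{proposition}\label{prop:BS}
The eigenvalues $\mu_{n,j}$, $j\geq0$, of $D^2+(W+n)^2$ satisfy $F_n(\mu_{n,j})=j+\frac12+o(1)$ as $j\to\infty$. In particular, $N(\Delta_e;E)\sim\pi tE$.
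\end{proposition}

This is the Bohr--Sommerfeld rule. The potential is not convex in general, so we include a proof in Appendix~\ref{app:BS}.

\subsection{Perturbations of order zero}
For $b\in e\cA e$ we write $\nabla_jb=e\delta_j(b)e$. For functions $c:\bS^1\to e\cA e$ we use the norm given by $\|c\|^2_{L^2}=\int_{\bS^1}\tau(c^*c)\,d\omega$, where $\xi=(\cos\omega,\sin\omega)$.

\begin{lemma}\label{lem:ergodic}
Let $c:\bS^1\to e\cA e$ be continuous, with $\tau(c(\xi))=0$ for all $\xi$. Then $c$ is an $L^2$-limit of functions $\xi_1\nabla_1a(\xi)+\xi_2\nabla_2a(\xi)$ with $a:\bS^1\to e\cA e$ smooth.
\end{lemma}
\begin{proof}
For $\gamma=(n,m)$ and $\varphi\in C^\infty(\R/t\Z)$, define
\[
 T_{\gamma,\varphi}(x)=\sum_{\beta\in\Gamma}\varphi(y_\beta)\,|w_{\beta+\gamma}(x)\rangle\langle w_\beta(x)|.
\]
These elements span $e\cB e$. Indeed, if $b\in e\cB e$, then by~\eqref{eq:cov} the coefficient $\scal{bw_\beta}{w_{\beta+\gamma}}$ is a $t$-periodic function of $y_\beta$, and it vanishes for all but finitely many $\gamma\in\Gamma$. We have $\tau(T_{0,\varphi})=\int_0^t\varphi$, and $\tau(T_{\gamma,\varphi})=0$ if $\gamma\neq0$ in $\Gamma$. By~\eqref{eq:parallel},
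\[
 \nabla_1T_{\gamma,\varphi}=T_{\gamma,D\varphi},\qquad\nabla_2T_{\gamma,\varphi}=T_{\gamma,d_\gamma\varphi},\qquad d_\gamma(y):=n+W(y+m-n\theta)-W(y).
\]
The mean value of $d_\gamma$ is $(qm-pn)/t$. As $p$ and $q$ are coprime, it is non-zero when $\gamma\neq0$ in $\Gamma$.

For $\xi_1\neq0$, the operator $\xi_1D+\xi_2d_\gamma$ on $\R/t\Z$ is conjugate to a constant coefficient operator, with eigenvalues $(\xi_1l+\xi_2(qm-pn))/t$, $l\in\Z$. If $\gamma\neq0$, it is therefore invertible, with an inverse depending smoothly on $\xi$, outside a closed countable subset of $\bS^1$. If $\gamma=0$, the same holds on functions of mean zero. So $\zeta(\xi)T_{\gamma,\varphi}$ has the required form whenever $\tau(T_{\gamma,\varphi})=0$ and $\zeta\in C^\infty(\bS^1)$ is supported outside the exceptional set. These functions span a dense subspace of the $L^2$-functions with pointwise vanishing trace.
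\end{proof}

\begin{proposition}\label{prop:zero}
Let $R\in e\Psi^0e$ be selfadjoint, with a principal symbol $r(\xi)$ that is even in $\xi$. Set $v=(2\pi t)^{-1}\int_{\bS^1}\tau(r)\,d\omega$. Then
\[
 \lim_{N\to\infty}\frac1N\sum_{j<N}\big|\lambda_j(\Delta_e+R)-\lambda_j(\Delta_e)-v\big|^2=0.
\]
\end{proposition}
\begin{proof}
Write $H=\Delta_e$. The operator $1+H+(1-e)\Delta(1-e)$ is elliptic and invertible on $\cH$. Hence $(1+H)^{-1}\in e\Psi^{-2}e$, and $\|\Delta u\|\leq C(\|Hu\|+\|u\|)$ on the domain of $H$. We need two commutator formulas.

(a) Let $A_1\in e\Psi^{-1}e$ have principal symbol $a_1$. Modulo $\Psi^{-1}$ we have $[H,A_1]=e[\Delta,A_1]e$. So $i[H,A_1]$ has order $0$ and principal symbol $2i\sum\xi_j\nabla_ja_1$.

(b) Let $a_0(\omega)$ be a real trigonometric polynomial that is even in $\xi$. It is the restriction to $\bS^1$ of a homogeneous polynomial $Q$ of some even degree $2l$. Put $A_0=Q(\nabla_1,\nabla_2)(1+H)^{-l}$, with any ordering of the factors in $Q$. We have
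\[
 i[H,\nabla_1]=-(\nabla_2\Omega+\Omega\nabla_2),\qquad i[H,\nabla_2]=\nabla_1\Omega+\Omega\nabla_1.
\]
By the Leibniz rule, $i[H,A_0]$ has order $0$ and principal symbol $2\Omega\,\partial_\omega a_0$.

Let $\varepsilon>0$. The function $\tau(r)-tv$ is even and has mean zero, and $\tau(\Omega)\neq0$. So we can choose $a_0$ such that $|\tau(r-ve+2\Omega\,\partial_\omega a_0)|\leq\varepsilon$ on $\bS^1$. By Lemma~\ref{lem:ergodic} we can then choose $a_1$ such that
\[
 \Big\|r-ve+2\Omega\,\partial_\omega a_0+2i\sum\xi_j\nabla_ja_1\Big\|_{L^2}\leq C\varepsilon.
\]
Here and below $C$ depends only on $e$. Let $A$ be the selfadjoint part of $A_0+A_1$. Then $R':=R-v+i[H,A]$ is a selfadjoint element of $e\Psi^0e$, and its principal symbol $r'$ satisfies $\|r'\|_{L^2}\leq C\varepsilon$.

The operator $A$ is bounded on the domain of $H$, so
\[
 e^{-iA}(H+R)e^{iA}=H+R+\int_0^1e^{-isA}\,i[H+R,A]\,e^{isA}ds.
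\]
The principal symbol of $A$ is a scalar multiple of $e$. Hence $A$, and with it $e^{isA}$, commutes with $e\Psi^0e$ modulo compact operators. It follows that $H+R$ is unitarily equivalent to $H+v+R'+K$ with $K$ compact.

For $E\geq1$ the operators $(\Delta+E)(H+E)^{-1}e$ are uniformly bounded. If $\rho$ is the full symbol of $R'$, we thus get
\[
 \|R'\Pi_E\|^2_\HS\leq CE^2\|R'(\Delta+E)^{-1}\|_\HS^2=CE^2\sum_{k\in\Z^2}\frac{\tau(\rho(k)^*\rho(k))}{(|k|^2+E)^2}.
\]
The last sum equals $(2E)^{-1}(\|r'\|_{L^2}^2+o(1))$, as one sees by comparing it with an integral. By~\eqref{eq:compact} we obtain $\|(R'+K)\Pi_E\|_\HS^2\leq C\varepsilon^2E+o(E)$. Lemma~\ref{lem:HW} and Proposition~\ref{prop:BS} now bound the upper limit in the statement by $C\varepsilon^2$. As $\varepsilon$ is arbitrary, the result follows.
\end{proof}

\begin{remark}
This is a version of the averaging method~\cite{We}, carried out on two time scales. Formula~(b) expresses the slow rotation of the momentum in a magnetic field. Morin--Rivi\`ere~\cite{MR} used the same commutator to prove quantum unique ergodicity for magnetic Laplacians on the ordinary torus.
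\end{remark}

\section{Decoupling and Superposition}\label{sec:decoupling}
We turn to step elements. The goal is an estimate that remains valid, at all large energies, when a small part of the step element is perturbed.

\subsection{Decoupling}
The next lemma is the usual decoupling of systems~\cite{Ta}, with control of the dependence on the coefficients.

\begin{lemma}\label{lem:decoupling}
Let $h\in\cA^{++}$, and let $P_0,\ldots,P_r$ be its spectral projections for a partition of $\Sp(h)$ into closed sets. Let $b\in\cA$ be selfadjoint, of small norm, and commute with all the $P_a$. Then
\[
 e^{-B_b}L_{h+b}\,e^{B_b}=\sum_aP_aL_{h+b}P_a+T_b+K_b,
\]
where $B_b\in\Psi^{-1}$ is skew-adjoint, $K_b$ is compact, and $T_b\in\Psi^0$ is selfadjoint, commutes with the $P_a$ and has an even principal symbol. The maps $b\mapsto T_b$ and $b\mapsto K_b$ are continuous from the Fr\'echet topology to the operator norm.
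\end{lemma}
\begin{proof}
Put $\Lambda=(1+\Delta)^{-1}$. Consider words in elements of $\cA$ (of order $0$), in $\delta_1,\delta_2$ (of order $1$) and in $\Lambda$ (of order $-2$). Let $\cD^m\subset\Psi^m$ be the span of the words of total order at most $m$. We have $[\delta_j,a]=\delta_j(a)$ and $[\Lambda,a]=-\Lambda[\Delta,a]\Lambda$. So every $T\in\cD^m$ is congruent modulo $\cD^{m-1}$ to a finite sum of terms $c\,\delta^\alpha\Lambda^l$, with $c\in\cA$ and $|\alpha|-2l=m$. In particular, the elements of $\cD^0$ have even principal symbols.

Write $L=L_{h+b}$ and $T^{\rm d}=\sum P_aTP_a$. If $T^{\rm d}=0$, we may take all the coefficients $c$ with $c^{\rm d}=0$. The blocks of $(h+b)^2$ have disjoint spectra. Hence the equation $(h+b)^2s-s(h+b)^2=-c$ has a unique solution $s\in\cA$ with $s^{\rm d}=0$. It is given by contour integrals of resolvents, and it depends continuously on $b$ and $c$. Since $\Delta\Lambda=1-\Lambda$, we have $[L,s\,\delta^\alpha\Lambda^{l+1}]\equiv-c\,\delta^\alpha\Lambda^l$ modulo $\cD^{m-1}$. Suppose also that $T$ is formally selfadjoint. Summing the terms and taking the skew-adjoint part, we obtain a skew-adjoint $\Theta(T)\in\cD^{m-2}$ with $[L,\Theta(T)]\equiv-T$ modulo $\cD^{m-1}$.

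Now $L-L^{\rm d}\in\cD^1$. Set $B'=\Theta(L-L^{\rm d})$ and
\[
 T'=L+[L,B']+\tfrac12[[L,B'],B']-L^{\rm d}\in\cD^0,\qquad B_b=B'+\Theta\big(T'-(T')^{\rm d}\big),\qquad T_b=(T')^{\rm d}.
\]
With $B=B_b$, we get $L+[L,B]+\frac12[[L,B],B]\equiv L^{\rm d}+T_b$ modulo $\cD^{-1}$. By Taylor's formula, $e^{-B}Le^B$ differs from the left-hand side by
\[
 \frac12\int_0^1(1-s)^2e^{-sB}[[[L,B],B],B]e^{sB}ds.
\]
This is compact, because the triple commutator is in $\cD^{-1}$.

The construction involves a fixed finite sequence of operations. It expresses $B_b$, $T_b$ and the two remainders in $\cD^{-1}$ as sums of words of order at most $0$, whose letters depend continuously on $b$. Such words depend continuously on their letters in operator norm, because $\cA$ acts continuously on every Sobolev space.
\end{proof}

\subsection{Superposition}
Let $e_1,\ldots,e_r$ be Landau projections of types $(p_a,q_a)$ and traces $t_a$. Given positive numbers $h_a$, set
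\[
 m_a=\pi t_ah_a^{-2},\qquad\rho_a=m_a/q_a.
\]
We call $\rho_a$ the \emph{frequency} of the pair $(e_a,h_a)$.

\begin{proposition}\label{prop:superposition}
Suppose that the frequencies are linearly independent over $\mathbb Q$. Let $H=\bigoplus_a(h_a^2\Delta_{e_a}+R_a)$, with each $R_a$ as in Proposition~\ref{prop:zero}. Then
\[
 \limsup_{X\to\infty}\Big|\Phi_X(H;\chi)-\exp\Big(-I(\chi)\sum_am_a\Big)\Big|\leq4\kappa^2\sum_am_a^2.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:zero} and~\eqref{eq:move}, we may replace each $R_a$ by a constant $v_a$. Let $F_{a,n}$ be the function~\eqref{eq:F} for $e_a$, and define $\psi_{a,n}$, for large $s$, by
\[
 F_{a,n}\big((s-v_a)/h_a^2\big)-\tfrac12=\rho_as+\psi_{a,n}(s).
\]
The derivative of $\sqrt EJ_1(\sigma\sqrt E)$ is $\frac\sigma2J_0(\sigma\sqrt E)$, so $\psi'_{a,n}(s)\to0$. Therefore, \eqref{eq:model} and Proposition~\ref{prop:BS} give
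\begin{equation}\label{eq:local}
 \Tr\chi(H-s)=\sum_a\sum_{0\leq n<q_a}\sum_{j\in\Z}\chi\Big(\frac{j-\rho_as-\psi_{a,n}(s)}{\rho_a}\Big)+o(1)\qquad(s\to\infty).
\end{equation}
The sum is a continuous function of the phases $\rho_as$ and $\psi_{a,n}(s)$ modulo $1$. Let $s$ be uniform in $[0,X]$. Pass to any sequence $X\to\infty$ along which these phases converge jointly in law, and call the limits $\phi_a$ and $\psi_{a,n}$.

We claim that \emph{$(\phi_a)$ is uniform on $\T^r$ and independent of $\psi=(\psi_{a,n})$.} Consider a character $\exp2i\pi(\sum l_a\rho_as+\sum l_{a,n}\psi_{a,n}(s))$ with $(l_a)\neq0$. Translating $s$ by $(2\sum l_a\rho_a)^{-1}$ multiplies it by $-1+o(1)$. So its mean value tends to $0$, which proves the claim.

Next we claim that \emph{$\psi_{a,n}-\psi_{a,n'}$ is uniform on $\T$ if $n\neq n'$.} By~\eqref{eq:F}, the difference $\psi_{a,n}(s)-\psi_{a,n'}(s)$ equals $c\,zJ_1(\sigma z)$, where $z=(s-v_a)^{1/2}/h_a$ and $c\neq0$. We have
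\[
 \big(zJ_1(\sigma z)\big)'=(2\sigma z/\pi)^{1/2}\cos(\sigma z-\pi/4)+O(z^{-1/2}),\qquad\big(zJ_1(\sigma z)\big)''=O(z^{1/2}).
\]
Remove the $\eta$-neighbourhoods of the zeros of the cosine. Let $l\neq0$ be an integer. On each remaining interval, an integration by parts shows that the mean of $\exp(2i\pi lc\,zJ_1(\sigma z))$ with respect to $z\,dz$ is $O_\eta(z^{-1/2})$. The mean over $s\in[0,X]$ is thus $O(\eta)+o(1)$. Letting $\eta\to0$ proves the claim.

Let $\Xi_a$ be the union, with multiplicity, of the progressions $\rho_a^{-1}(\Z-\phi_a-\psi_{a,n})$, $0\leq n<q_a$. Put $Z_a=\sum_{x\in\Xi_a}\chi(x)$. By~\eqref{eq:local} and the first claim, the limit of $\Phi_X(H;\chi)$ along our sequence is
\[
 \mathbb E\prod_a\mathbb E\big(e^{-Z_a}\,\big|\,\psi\big).
\]
Let $\nu_a$ be the number of unordered pairs of points of $\Xi_a$ in $[-\kappa,\kappa]$. By inclusion-exclusion,
\[
 \Big|e^{-Z_a}-1+\sum_{x\in\Xi_a}\big(1-e^{-\chi(x)}\big)\Big|\leq\nu_a.
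\]
Given $\psi$, the sum over $\Xi_a$ has expectation $m_aI(\chi)$. By the two claims, any two of the progressions in $\Xi_a$ are independent. Each of them has $\lfloor2\kappa\rho_a\rfloor$ or $\lfloor2\kappa\rho_a\rfloor+1$ points in $[-\kappa,\kappa]$, with mean $2\kappa\rho_a$. Its second factorial moment is thus at most $(2\kappa\rho_a)^2$. Hence $\mathbb E\nu_a\leq\frac12q_a^2(2\kappa\rho_a)^2=2\kappa^2m_a^2$. Since $I(\chi)\leq2\kappa$, we obtain
\[
 \mathbb E\big|\mathbb E(e^{-Z_a}|\psi)-e^{-m_aI(\chi)}\big|\leq2\kappa^2m_a^2+\tfrac12m_a^2I(\chi)^2\leq4\kappa^2m_a^2.
\]
All the factors lie in $[0,1]$, so these errors add up to the asserted bound.
\end{proof}

\subsection{A uniform estimate}

\begin{proposition}\label{prop:key}
Let $h\geq c>0$ be a step element. Suppose that some of its projections, $e_1,\ldots,e_r$ with $r\geq0$, are Landau projections with rationally independent frequencies. Set $f=1-\sum_{a=1}^re_a$. For every test function $\chi$ and every $\eta>0$, there are $X_0$ and a neighbourhood $\mathscr U$ of $0$ in the selfadjoint part of $f\cA f$ such that
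\[
 \big|\Phi_X(L_{h+b};\chi)-e^{-m(h)I(\chi)}\big|\leq C\Big(\tau(f)+\max_{1\leq a\leq r}\tau(e_a)\Big)+\eta
\]
for all $b\in\mathscr U$ and all $X\geq X_0$. The constant $C$ depends only on $\chi$ and $c$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:decoupling} with $P_0=f$ and $P_a=e_a$. It shows that $L_{h+b}$ is unitarily equivalent to $H_b+K_0+Z_b$, where
\[
 H_b=\sum_aP_aL_{h+b}P_a+T_0,\qquad Z_b=(T_b-T_0)+(K_b-K_0).
\]
Here $T_0$ and $K_0$ denote the values at $b=0$, and $\|Z_b\|\to0$ as $b\to0$. For $a\geq1$ we have $e_aL_{h+b}e_a=h_a^2e_a\Delta e_a$. Thus $H_b=H\oplus H'_b$, where $H'_b$ acts on $f\cH$, while $H$ is \emph{independent of $b$} and has the form required in Proposition~\ref{prop:superposition}.

Let $\eta'>0$. The following bounds hold for $b$ in a small neighbourhood of $0$, and for $X$ and $E$ beyond a threshold that does not depend on $b$. First, by~\eqref{eq:minmax} we have $N(H_b;E)\leq C_0E$ for all $E\geq1$, with $C_0$ independent of $b$. Approximating $K_0$ by a fixed finite rank operator, we deduce from~\eqref{eq:HS} and~\eqref{eq:compact} that
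\[
 \dd_X(L_{h+b},H_b)\leq\eta'.
\]
Second, \eqref{eq:Weyl} and~\eqref{eq:minmax} give $N(H_b;E)\leq(m(h)+\eta')E$, whereas $N(H;E)\sim E\sum m_a$. Put $m_f=m(h)-\sum m_a=\pi\tau(fh^{-2})$. Then $N(H'_b;E)\leq(m_f+2\eta')E$, and~\eqref{eq:add} yields
\[
 \dd_X(H_b,H)\leq\|\chi\|_1(m_f+3\eta').
\]
Finally, we apply Proposition~\ref{prop:superposition} to $H$, and note that $|e^{-m(h)I(\chi)}-e^{-I(\chi)\sum m_a}|\leq\|\chi\|_1m_f$. The total error is at most
\[
 4\kappa^2\sum_a m_a^2+2\|\chi\|_1m_f+(2+3\|\chi\|_1)\eta'.
\]
As $m_f\leq\pi c^{-2}\tau(f)$ and $\sum m_a^2\leq\pi^2c^{-4}\max\tau(e_a)$, this gives the result.
\end{proof}

\section{Poisson Statistics for Curved Noncommutative Tori}\label{sec:main}
We can now prove the main theorem. Let $\mathscr P_\theta$ be the set of all $k\in\cA^{++}$ with the following two properties:
\begin{enumerate}
\item[(P1)] for the metric $g_{ij}=k^2\delta_{ij}$, the operator $\Delta_g$ has Poisson statistics of intensity $\bint\Delta_g^{-1}$;
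\item[(P2)] $\Sp(k)$ has Lebesgue measure zero.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\theta$ be irrational. Every step element, and in particular $k=1$, lies in the closure of $\mathscr P_\theta$ for the $C^\infty$ topology. Moreover, $\mathscr P_\theta$ is dense in $\cA^{++}$ for the $C^*$-norm.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Proposition~\ref{prop:dense}. Inversion is a homeomorphism of $\cA^{++}$ that preserves step elements, so we may work with $h=k^{-1}$.

Fix a step element $h^{(0)}$ and a complete translation invariant metric on $\cA$ that dominates the $C^*$-norm. Let $\varepsilon>0$ be so small that the selfadjoint elements within distance $\varepsilon$ of $h^{(0)}$ lie between two positive constants. Fix test functions $\chi_0,\chi_1,\ldots$ such that, for each integer $\kappa$, those supported in $[-\kappa,\kappa]$ are $L^1$-dense among the test functions supported there.

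\emph{The construction.} We define step elements $h^{(n)}$ inductively. Let $r_n$ be the number of projections of $h^{(n)}$. Some of these projections are \emph{marked}, and the marked ones are Landau projections with rationally independent frequencies. At stage $0$ none is marked.

Suppose that $h^{(n)}$ has been defined. Let $f_n$ be the sum of the unmarked projections and, if there is any marked projection, of one marked projection of largest trace. Let $\varepsilon_n$ be the sum of $\tau(f_n)$ and this largest trace. Apply Proposition~\ref{prop:key} to $h^{(n)}$ and the other marked projections. We get $X_n\geq X_{n-1}+1$ (with $X_{-1}=0$) and a neighbourhood $\mathscr U_n$ of $0$ such that
\begin{equation}\label{eq:stage}
 \big|\Phi_X(L_{h^{(n)}+b};\chi_l)-e^{-m(h^{(n)})I(\chi_l)}\big|\leq C_l\varepsilon_n+2^{-n}
\end{equation}
for all $l\leq n$, $b\in\mathscr U_n$ and $X\geq X_n$. The constants $C_l$ do not depend on $n$.

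By Proposition~\ref{prop:Rokhlin}, we can split each projection of $h^{(n)}$ that occurs in $f_n$ into Landau projections of trace at most $2^{-n}$ and a banded remainder. We can arrange that the remainders have total trace at most $2^{-n}$. Mark the new Landau projections, leave the remainders unmarked, and keep the marks outside $f_n$. Let $b_n$ be a real linear combination of the new projections, and set $h^{(n+1)}=h^{(n)}+b_n$. We take the coefficients so small that
\begin{equation}\label{eq:small}
 b_n\in\mathscr U_n,\qquad\operatorname{dist}(b_n,0)\leq2^{-n-1}\varepsilon,\qquad\|b_n\|\leq\frac{2^{-n}}{X_nr_n}.
\end{equation}
Choosing the coefficients one at a time outside countable sets, we also ensure that $h^{(n+1)}$ takes distinct values on its projections and that the marked frequencies are rationally independent.

\emph{The limit.} By~\eqref{eq:small}, $h^{(n)}$ converges in $\cA$ to some $h\in\cA^{++}$ within distance $\varepsilon$ of $h^{(0)}$, and
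\begin{equation}\label{eq:tail}
 \|h-h^{(n+1)}\|\leq\frac{2^{-n}}{X_{n+1}r_{n+1}}.
\end{equation}
So $\Sp(h)$ is covered by $r_{n+1}$ intervals of total length at most $2^{1-n}$. This gives~(P2).

We have $\varepsilon_n\to0$. Indeed, the unmarked trace tends to $0$. Given $\delta>0$, from some stage on all newly marked projections have trace less than $\delta$. The finitely many marked projections of trace at least $\delta$ are then removed, one at each stage.

Fix $l$, and let $X_n\leq X\leq X_{n+1}$ with $n\geq l$. By~\eqref{eq:minmax} and~\eqref{eq:tail}, the eigenvalues of $L_h$ and $L_{h^{(n+1)}}$ that occur in~\eqref{eq:move} differ by $O(2^{-n})$, and there are $O(X)$ of them. Hence $\dd_X(L_h,L_{h^{(n+1)}})=O(2^{-n})$. We combine this with~\eqref{eq:stage} for $b=b_n$, and use $m(h^{(n)})\to m(h)$. It follows that
\[
 \lim_{X\to\infty}\Phi_X(L_h;\chi_l)=e^{-m(h)I(\chi_l)}.
\]
If $\chi$ and $\chi_l$ are supported in $[-\kappa,\kappa]$, then $|\Phi_X(L_h;\chi)-\Phi_X(L_h;\chi_l)|\leq X^{-1}N(L_h;X+\kappa)\|\chi-\chi_l\|_1$. So the convergence holds for all test functions. In view of~\eqref{eq:m}, this is~(P1).
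\end{proof}

\begin{corollary}\label{cor:gaps}
Let $k\in\mathscr P_\theta$, and let $m=\frac1{4\pi}\Vol_g(\T^2_\theta)$.
\begin{enumerate}
\item Let $\mathcal I_1,\ldots,\mathcal I_d$ be disjoint bounded intervals, and let $n_1,\ldots,n_d\geq0$ be integers. The proportion of $s\in[0,X]$ such that each $s+\mathcal I_i$ contains exactly $n_i$ eigenvalues of $\Delta_g$ tends to
\[
 \prod_{i=1}^d e^{-m|\mathcal I_i|}\frac{(m|\mathcal I_i|)^{n_i}}{n_i!}.
\]
\item The eigenvalues of $\Delta_g$ satisfy the exponential gap law~\eqref{eq:gaps}.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part follows from the convergence in distribution. For the second, consider the set of $s\in[0,X]$ such that $(s,s+x]$ contains no eigenvalue. Its measure is $\sum_{\lambda_j\leq X}(\lambda_{j+1}-\lambda_j-x)_++o(X)$, since $\lambda_{j+1}/\lambda_j\to1$ by Weyl's law. So the convex functions $x\mapsto X^{-1}\sum_{\lambda_j\leq X}(\lambda_{j+1}-\lambda_j-x)_+$ converge to $e^{-mx}$ on $(0,\infty)$. Their right derivatives then converge too. That is,
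\[
 X^{-1}\#\{j;\ \lambda_j\leq X,\ \lambda_{j+1}-\lambda_j>x\}\longrightarrow me^{-mx}.
\]
Together with~\eqref{eq:Weyl} this gives~\eqref{eq:gaps}.
\end{proof}

\begin{remark}\label{rmk:scalar}
If $k$ is a scalar, the eigenvalues of $\Delta_g$ lie in $k^{-2}\Z$. Hence $\mathscr P_\theta$ contains no scalars.
\end{remark}

\section{Eigenfunctions and the Noncommutative Integral}\label{sec:eigenfunctions}
By Corollary~\ref{cor:gaps}, most eigenvalues are not too close to their neighbours. We use this to locate the eigenfunctions.

Let $k\in\mathscr P_\theta$ and $h=k^{-1}$. Let $(u_j)$ be any orthonormal eigenbasis of $L_h$, ordered by eigenvalue. The unitary equivalence between $L_h$ and $\Delta_g$ commutes with functions of $k$, so the statement below applies equally to $\Delta_g$. Set $x_j=\scal{ku_j}{u_j}$.

\begin{theorem}\label{thm:eigenfunctions}
We have
\[
 \lim_{N\to\infty}\frac1N\sum_{j<N}\|(k-x_j)u_j\|=0.
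\]
Moreover, for every $\varphi\in C(\R)$,
\[
 \lim_{N\to\infty}\frac1N\sum_{j<N}\varphi(x_j)=\frac{\tau(\varphi(k)k^2)}{\tau(k^2)}=\Big(\bint\Delta_g^{-1}\Big)^{-1}\bint\varphi(k)\Delta_g^{-1}.
\]
In particular, no eigenbasis of $\Delta_g$ is quantum ergodic.
\end{theorem}
\begin{proof}
For a bounded operator $a$, put $\mathcal V_j(a)=\|au_j-\scal{au_j}{u_j}u_j\|$. This is a seminorm bounded by $\|a\|$. Let $P$ be the spectral projection of $h$ for a subset of $\Sp(h)$ that is both open and closed. Apply Lemma~\ref{lem:decoupling} to $P$ and $1-P$ with $b=0$, and set $\tilde P=e^{B_0}Pe^{-B_0}$. Then $\tilde P-P$ and $[L_h,\tilde P]$ are compact. Since $u_j\to0$ weakly, we get
\[
 \|(L_h-\lambda_j)\tilde Pu_j\|\to0,\qquad\mathcal V_j(\tilde P-P)\to0.
\]
If $\lambda_j$ is at distance at least $\eta$ from $\lambda_{j\pm1}$, then $\mathcal V_j(\tilde P)\leq\eta^{-1}\|(L_h-\lambda_j)\tilde Pu_j\|$. By Corollary~\ref{cor:gaps}, the other indices have upper density at most $2m\eta$. Letting $\eta\to0$ shows that $\mathcal V_j(P)\to0$ in Ces\`aro mean. By~(P2) the spectrum of $h$ is totally disconnected, so $k$ is a norm limit of linear combinations of such projections $P$. This proves the first assertion.

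If $\varphi$ is a polynomial, then $|\scal{\varphi(k)u_j}{u_j}-\varphi(x_j)|\leq C\mathcal V_j(k)$. The local Weyl law~\cite[Theorem~C]{LP} says that the Ces\`aro means of $\scal{\varphi(k)u_j}{u_j}$ converge to $\tau(\varphi(k)k^2)/\tau(k^2)$. This gives the limit for polynomials, and hence for all continuous $\varphi$. The last expression comes from the curved integration formula $\bint\varphi(k)\Delta_g^{-1}=\pi\tau(\varphi(k)k^2)$ of~\cite{Po}.

Quantum ergodicity would force $x_j$ to converge along a set of density one. The limiting distribution would then be a point mass. As $\tau$ is faithful, $k$ would be a scalar, contrary to Remark~\ref{rmk:scalar}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:BS}}\label{app:BS}
The argument is the classical Liouville--Green approximation. Replace $W+n$ by $W$. We only use that $W'$ is smooth, positive and periodic. Let $u$ be a real eigenfunction with eigenvalue $\mu_{n,j}=\lambda^2$, so that
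\[
 u''+Qu=0,\qquad Q=4\pi^2(\lambda^2-W^2).
\]
Define $y_\pm$ by $W(y_\pm)=\pm\lambda$. The function $u$ has exactly $j$ zeros. They all lie in $(y_-,y_+)$, and outside this interval $|u|$ decreases with the distance to it.

For bounded $z$ we have $Q(y_-+z)=Az(1+O(z))$, with $A$ comparable to $\lambda$. Put $z=A^{-1/3}\zeta$, and normalize the Cauchy data of $u$ at $\zeta=0$ to have length one, with $u(y_-)>0$. Any $C^1_{\rm loc}$ limit of the rescaled functions as $j\to\infty$ solves $u_{\zeta\zeta}+\zeta u=0$ and is bounded for $\zeta\leq0$. Hence the rescaled functions converge to a positive multiple of $\operatorname{Ai}(-\zeta)$. The same holds at $y_+$ after a reflection.

On $(y_-,y_+)$ set $\vartheta=\int_{y_-}^y\sqrt Q$ and $v=Q^{1/4}u$. Then
\[
 v_{\vartheta\vartheta}+(1+\varrho)v=0,\qquad\varrho\,d\vartheta=Q^{-1/4}(Q^{-1/4})''dy.
\]
Let $\alpha$ be the Pr\"ufer angle: $(v,v_\vartheta)$ is a positive multiple of $(\sin\alpha,\cos\alpha)$, and $\alpha=l\pi$ at the $l$-th zero. It satisfies $\alpha_\vartheta=1+\varrho\sin^2\alpha$.

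Fix a large $K$. Let $y'_\pm\in(y_-,y_+)$ be the points at rescaled distance $K$ from $y_\pm$. The asymptotics $\operatorname{Ai}(-\zeta)\sim\pi^{-1/2}\zeta^{-1/4}\sin(\frac23\zeta^{3/2}+\frac\pi4)$, with the corresponding asymptotics of the derivative, give
\[
 \alpha(y_-')=\vartheta(y_-')+\frac\pi4,\qquad(j+1)\pi-\alpha(y_+')=\vartheta(y_+)-\vartheta(y'_+)+\frac\pi4,
\]
up to errors $O(K^{-3/2})+o(1)$.

On $(y_-,y_+)$ we have $|Q'|+|Q''|\leq C\lambda$ and $Q\geq C^{-1}\lambda d$, where $d$ is the distance to $\{y_-,y_+\}$. Therefore,
\[
 \int_{y_-'}^{y_+'}|\varrho|\,d\vartheta\leq C\lambda^{-1/2}\int_{cK\lambda^{-1/3}}^\infty\big(z^{-3/2}+z^{-5/2}\big)dz=O(K^{-3/2})+o(1).
\]
This bounds the variation of $\alpha-\vartheta$ between $y'_-$ and $y'_+$. Thus $\vartheta(y_+)=(j+\frac12)\pi+O(K^{-3/2})+o(1)$. Since $\vartheta(y_+)=\pi F_n(\lambda^2)$ and $K$ is arbitrary, the proposition follows.

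\section{Proof of Proposition~\ref{prop:dense}}\label{app:dense}
We use the following known facts about $A_\theta$.
\begin{itemize}
\item Selfadjoint elements with finite spectrum are dense among selfadjoint elements~\cite{EE}.
\item Traces of projections lie in $\Z+\theta\Z$, and $K_1(A_\theta)$ is generated by $U$ and $V$~\cite{PV}.
\item Projections with the same trace are equivalent~\cite{Ri83}.
\item A unitary with trivial class in $K_1(A_\theta)$ is a product of exponentials~\cite{Ri88}.
\end{itemize}
By the first fact it suffices to approximate a partition of unity by non-zero projections $p_1,\ldots,p_r$, $r\geq2$, by a partition into banded projections.

We first construct a banded partition with the same traces. Let $s_a=\tau(p_1+\cdots+p_a)$, with $s_0=0$. For $0\leq a<r$ write $s_a\equiv n_a\theta$ modulo $1$; the integers $n_a$ are distinct. Let $\eta>0$ be small, and fix $x$. Consider a site $n$ such that $x-n\theta$ is at distance at least $\eta$ from all the $s_a$ in $\T$. We assign it to $e_a(x)$ if $x-n\theta\in(s_{a-1},s_a)$ modulo $1$. The other sites fall into disjoint groups $\{n-n_a;\ 0\leq a<r\}$, where $x-n\theta\equiv z\in(-\eta,\eta)$. At $z=-\eta$ and at $z=\eta$ the previous rule assigns one site of the group to each $e_a$. Join these two orthonormal bases of $\mathbb C^r$ by a smooth path of orthonormal bases, constant near its ends, and use the same path for every group. This defines banded projections $e_a$ with sum $1$ and
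\[
 \tau(e_a)=(s_a-s_{a-1}-2\eta)+2\eta=\tau(p_a).
\]

By the third fact there is a unitary $u$ such that $p_a=ue_au^*$ for all $a$. It remains to see that banded unitaries are dense in the unitary group. They form a group that contains $U$, $V$ and $e^{i\varphi(U)}$ for real $\varphi$. If $z=V^j\varphi(U)$, with $j\neq0$ and $\varphi$ supported in a short enough interval, then $z^2=0$. So $(z+z^*)^2$ is a function of $U$, and $e^{is(z+z^*)}$ is banded for all real $s$. By a partition of unity, every selfadjoint banded element is a finite sum of a real function of $U$ and of elements $z+z^*$ of this kind. The Lie--Trotter formula then shows that every unitary exponential is a limit of banded unitaries. By the second and fourth facts, so is $u$.

\end{document}
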